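\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\GL}{\mathrm{GL}}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\sub{\subseteq}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{exmps}[equation]{Examples}

\title[Parabolic conjugacy via an Euler product]
{Parabolic conjugacy in general linear groups via an Euler product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a parabolic subgroup of $\GL_n(q)$. Goodwin and R\"ohrle
proved that the number of orbits of $P$ acting on $\GL_n(q)$ by
conjugation is given by a polynomial in $q$ with integer coefficients.
We give a short, self-contained proof. It rests on a product formula
from which polynomiality and integrality are read off together.
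\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $q$ be a prime power and let $G = \GL_n(q)$. For a subgroup $H$ of
$G$, denote by $k(H,G)$ the number of orbits of $H$ acting on $G$ by
conjugation. Interest in these numbers comes from the conjecture,
associated with G.~Higman \cite{H}, that the class number of the
unitriangular group $U \le G$ depends polynomially on $q$. J.~Alperin
\cite{A} proved polynomiality for $k(U,G)$ and for $k(B,G)$, where $B$
is a Borel subgroup, and he raised the same question for all parabolic
subgroups and their unipotent radicals. S.~M.~Goodwin and G.~R\"ohrle
settled the case of the radicals in \cite{GR2}, and that of the
parabolic subgroups in \cite{GR1}. The purpose of this note is to give
a simpler proof of the latter result.

\medskip

Fix integers $0 = d_0 < d_1 < \dots < d_t = n$ and put
$d = (d_1,\dots,d_t)$. Let $P = \mathrm P_{n,d}(q)$ be the stabilizer
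in $G$ of a flag of subspaces of $\FF_q^n$ of dimensions
$d_1,\dots,d_t$. We call $a_i = d_i - d_{i-1}$ the \emph{block sizes}
of $P$, and write $a = (a_1,\dots,a_t)$.

\begin{thm}[{\cite[Thm.\ 1.1]{GR1}}]
\label{T:main}
For each $d$ there is a polynomial $k_d \in \ZZ[z]$ such that
$k(\mathrm P_{n,d}(q),\GL_n(q)) = k_d(q)$ for every prime power $q$.
\end{thm}

Two parabolic subgroups of $G$ are \emph{associated} if their block
sizes agree up to order. Our setting also gives a quick proof of the
following companion result, which Goodwin and R\"ohrle derive from
Harish-Chandra induction.

\begin{prop}[{\cite[Prop.\ 1.2]{GR1}}]
\label{P:assoc}
If $P$ and $P'$ are associated, then $k(P,G) = k(P',G)$.
\end{prop}

The proof of Theorem \ref{T:main} in \cite{GR1} sorts the classes of
$G$ into types, passes to parabolic subgroups of centralizers of
semisimple elements, and uses the polynomiality of Green functions.
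(An elementary but technical substitute for Green functions is
mentioned there and omitted.) The outcome is a polynomial with
rational coefficients. Integrality then takes a second argument, which
builds orbit varieties by Rosenlicht's theorem and applies the
Grothendieck trace formula. More recently G.~Nam \cite{N} has used
Deligne--Lusztig characters to obtain polynomiality on residue classes
for a wider class of finite reductive groups.

The proof below uses only Burnside's lemma, the structure theorem for
finite $\FF_q[T]$-modules and unique factorization in $\FF_q[T]$. In
outline, $k(P,G)$ counts flags of submodules in $\FF_q[T]$-modules.
Primary decomposition makes the generating function of these numbers
an Euler product over irreducible polynomials. A Pascal-type recursion
shows that all the Euler factors are specializations of one series $A$
with coefficients in $\ZZ[z]$. Finally we write $A$ as a product of
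integer powers of binomials $1-m$, where $m$ is a monomial. The Euler
product of $(1-m)^{-1}$ is $(1-m)/(1-qm)$, and the theorem follows.
Neither types of conjugacy classes nor the number of irreducible
polynomials of a given degree enter, so no denominators ever appear.

\medskip

The individual steps have precedents. Lemma \ref{L:burnside} is the
counting formula used in \cite{A} and \cite{GR1}. Lemma \ref{L:sub} is
classical, see G.~Birkhoff \cite{B} and S.~Delsarte \cite{D}; our proof
of it is in the spirit of T.~Stehling's recurrence \cite{S} for
subgroups of a given order. The flag polynomial $F_M$, its
factorization over primary components and its symmetry appear in work
of S.~Ram \cite[\S 2]{R}; see also \cite[\S 2]{PR}. Euler products of
the same shape are used to count quiver representations by J.~Hua
\cite{Hua} and S.~Mozgovoy \cite[\S 2]{Mo}. Factoring a series into
binomials is the device behind the power structures of S.~M.~Gusein-Zade,
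I.~Luengo and A.~Melle-Hern\'andez \cite{GLM}. Our contribution is to
combine these ideas into a direct proof of Theorem \ref{T:main}. We
prove each step, and no result of these papers is assumed.

\section{Notation}
\label{sect:notn}

Let $R = \FF_q[T]$, and let $\Phi$ be the set of monic irreducible
polynomials in $R$ other than $T$. By a \emph{module} we mean a finite
$R$-module on which $T$ acts invertibly. Dimensions are taken over
$\FF_q$.

For a partition $\lambda = (\lambda_1 \ge \lambda_2 \ge \cdots)$ we
write $|\lambda| = \sum_i \lambda_i$. The empty partition is $()$, and
its first part is taken to be $0$. For $f \in \Phi$ let
\[
M_f(\lambda) = \bigoplus_i R/(f^{\lambda_i}),
\]
a module of dimension $|\lambda| \deg f$. By the structure theorem, a
module annihilated by a power of $f$ is isomorphic to $M_f(\lambda)$
for exactly one $\lambda$, called its \emph{type}.

Let $z$ and $x = (x_1,\dots,x_t)$ be indeterminates. We abbreviate
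$x^b = x_1^{b_1} \cdots x_t^{b_t}$ for $b \in \ZZ_{\ge 0}^t$. A
\emph{flag} in a module $M$ is a chain of submodules
$0 = M_0 \sub M_1 \sub \dots \sub M_t = M$, with repetitions allowed.
Its \emph{weight} is $x^b$, where $b_i = \dim M_i/M_{i-1}$. We denote
by $F_M$ the sum of the weights of all flags in $M$.

We work in the power series rings $\ZZ[z][[x]]$ and $\ZZ[[x]]$, where
\emph{degree} means total degree in $x$. Every infinite product below
has, for each $N$, only finitely many factors that differ from $1$ in
degrees at most $N$. Such products are well defined and may be
rearranged freely. For $f \in \Phi$ let
\[
\sigma_f : \ZZ[z][[x]] \to \ZZ[[x]], \qquad
z \mapsto q^{\deg f}, \quad x_i \mapsto x_i^{\deg f},
\]
be the substitution homomorphism. It commutes with such products.

\section{The conjugacy classes of $\GL_n(q)$ and their flags}
\label{sect:conj}

In this section we express the numbers $k(P,G)$ as coefficients of an
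Euler product.

\begin{lem}
\label{L:burnside}
The number $k(P,G)$ is the coefficient of $x^a$ in $\sum_M F_M$, where
$M$ runs over the isomorphism classes of modules.
\end{lem}

\begin{proof}
The group $G$ acts transitively on the flags of subspaces of $\FF_q^n$
of dimensions $d_1,\dots,d_t$, with stabilizer $P$. Sum $|C_G(g)|/|G|$
over all pairs consisting of such a flag and an element $g \in G$ that
fixes it. Each of the $|G|/|P|$ flags makes the same contribution, so
the sum is $|P|^{-1} \sum_{g \in P} |C_G(g)|$. By Burnside's lemma this
is $k(P,G)$. On the other hand, $|C_G(g)|/|G|$ is the reciprocal of the
size of the class of $g$. Hence the sum is also the number of flags
fixed by $g$, added up over class representatives $g$ of $G$. Letting
$T$ act as $g$ identifies the classes of $G$ with the isomorphism
classes of $n$-dimensional modules, and the flags fixed by $g$ with the
flags of weight $x^a$.
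\end{proof}

\begin{lem}
\label{L:sub}
For partitions $\lambda$ and $\mu$ there is a polynomial
$s_{\lambda\mu} \in \ZZ[z]$ such that, for all $q$ and all
$f \in \Phi$, the module $M_f(\lambda)$ has exactly
$s_{\lambda\mu}(q^{\deg f})$ submodules of type $\mu$.
\end{lem}

\begin{proof}
We use induction on $|\lambda|$. The cases $\lambda = ()$ and
$|\mu| > |\lambda|$ are trivial, so we exclude them. Write
$M_f(\lambda) = Rv \oplus L$, where $Rv \cong R/(f^{\lambda_1})$ and
$L$ has type $\hat\lambda = (\lambda_2,\lambda_3,\dots)$. The submodule
$Rfv \oplus L$ has type $\lambda^-$, the partition obtained from
$\lambda$ by lowering a largest part by $1$.

A submodule $N$ not contained in $Rfv \oplus L$ projects onto $Rv$, so
it contains $v+w$ for some $w \in L$. As $f^{\lambda_1}w = 0$, the
projection maps $R(v+w)$ isomorphically onto $Rv$. Therefore
\[
N = R(v+w) \oplus N', \qquad \text{where } N' = N \cap L.
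\]
Conversely, each submodule $N' \sub L$ and each coset $w + N'$ in
$L/N'$ arise in this way from exactly one $N$. This $N$ has type $\mu$
if and only if $\mu_1 = \lambda_1$ and $N'$ has type
$\hat\mu = (\mu_2,\mu_3,\dots)$, and then
$|L/N'| = (q^{\deg f})^{|\lambda|-|\mu|}$. So we may take
\begin{equation}
\label{e:pascal}
s_{\lambda\mu} = s_{\lambda^-\mu} +
\begin{cases}
z^{|\lambda|-|\mu|}\, s_{\hat\lambda\hat\mu} & \text{if } \mu_1 = \lambda_1,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This completes the induction.
\end{proof}

We count the flags in $M_f(\lambda)$ by choosing
$M_{t-1},\dots,M_0$ in turn and recording the type $\nu^i$ of $M_i$. By
Lemma \ref{L:sub} we get $F_{M_f(\lambda)} = \sigma_f(A_\lambda)$,
where
\[
A_\lambda = \sum_{\nu^0,\dots,\nu^t} \ \prod_{i=1}^t
s_{\nu^i \nu^{i-1}}(z)\, x_i^{|\nu^i| - |\nu^{i-1}|}
\]
and the sum is over the sequences of partitions
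$() = \nu^0, \nu^1, \dots, \nu^t = \lambda$ of weakly increasing size.
Since $A_\lambda$ is homogeneous of degree $|\lambda|$, the series
$A = \sum_\lambda A_\lambda$ lies in $\ZZ[z][[x]]$. It has constant
term $1$ and does not depend on $q$.

Up to isomorphism, each module is $\bigoplus_{f \in \Phi} M_f(\lambda(f))$
for a unique family of partitions $\lambda(f)$, almost all empty. Every
submodule is the direct sum of its intersections with these primary
components. A flag in the module is thus the same as a flag in each
component, and weights multiply. Summing over all families gives
\begin{equation}
\label{e:euler}
\sum_M F_M = \prod_{f \in \Phi} \sum_\lambda F_{M_f(\lambda)}
= \prod_{f \in \Phi} \sigma_f(A).
\end{equation}

\section{Proof of Theorem \ref{T:main}}
\label{sect:proof}

Let $m$ run over the monomials $z^r x^b$ with $r \ge 0$ and $b \ne 0$.
There are integers $c_m$, finitely many of them non-zero in each
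degree, such that
\begin{equation}
\label{e:factor}
A = \prod_m (1-m)^{-c_m}.
\end{equation}
Indeed, suppose that the $c_m$ with $\deg m < N$ have been chosen so
that $A \prod_{\deg m < N} (1-m)^{c_m}$ equals $1$ in degrees less than
$N$. Its part of degree $N$ is a finite sum $\sum_{\deg m = N} c_m m$
with $c_m \in \ZZ$, and multiplying by $\prod_{\deg m = N}(1-m)^{c_m}$
removes this part. Like $A$, the $c_m$ do not depend on $q$.

There are $q^j$ monic polynomials of degree $j$ in $R$. So unique
factorization, with the factor for $T$ removed, gives
\begin{equation}
\label{e:zeta}
\prod_{f \in \Phi} (1-y^{\deg f})^{-1}
= (1-y) \sum_{j \ge 0} q^j y^j = \frac{1-y}{1-qy}.
\end{equation}
For $m = z^r x^b$ we have $\sigma_f(m) = (q^r x^b)^{\deg f}$. We
substitute \eqref{e:factor} into \eqref{e:euler} and apply
\eqref{e:zeta} with $y = q^r x^b$. This yields
\begin{equation}
\label{e:product}
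\sum_M F_M
= \prod_m \prod_{f \in \Phi} \bigl(1-\sigma_f(m)\bigr)^{-c_m}
= K\big|_{z=q},
\quad \text{where} \quad
K = \prod_m \left( \frac{1-m}{1-zm} \right)^{c_m}.
\end{equation}
Both $1-m$ and $1-zm$ are units of $\ZZ[z][[x]]$, so $K$ belongs to
this ring, and $K$ does not depend on $q$. Let $k_d \in \ZZ[z]$ be the
coefficient of $x^a$ in $K$. By Lemma \ref{L:burnside} we have
$k(P,G) = k_d(q)$ for every $q$. This proves Theorem \ref{T:main}.
\qed

\medskip

Note that $K|_{z=1} = 1$. Hence $z-1$ divides $k_d$, as was observed in
\cite{GR1}.

\begin{proof}[Proof of Proposition \ref{P:assoc}]
A square matrix is similar to its transpose, so every module is
isomorphic to its $\FF_q$-dual. Taking annihilators, we see that a
module has as many submodules of dimension $j$ as of codimension $j$.
Fix all terms of a flag in $M$ except $M_i$, where $0<i<t$, and apply
this to $M_{i+1}/M_{i-1}$. It follows that $F_M$ is unchanged when
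$x_i$ and $x_{i+1}$ are interchanged. Thus $F_M$ is symmetric, and
Lemma \ref{L:burnside} gives the result.
\end{proof}

The recursion \eqref{e:pascal} and the product \eqref{e:product} can be
used to compute $k_d$, as we now illustrate.

\begin{exmps}
(i). For $t = 1$ we have $P = G$ and
$A = \sum_\lambda x_1^{|\lambda|} = \prod_{j \ge 1} (1-x_1^j)^{-1}$.
So \eqref{e:product} becomes the classical generating function
\[
\prod_{j \ge 1} \frac{1-x_1^j}{1-qx_1^j}
\]
for the class numbers of the groups $\GL_n(q)$.

(ii). For $t = n$ we have $P = B$, and we may work modulo
$x_1^2,\dots,x_n^2$. For a non-empty subset $S$ of $\{1,\dots,n\}$ put
$x_S = \prod_{i \in S} x_i$. The coefficient of $x_S$ in $A$ is a
polynomial $\beta_j$ that depends only on $j = |S|$. It counts the
composition series of $M_f(\lambda)$, summed over all $\lambda$ with
$|\lambda| = j$. From \eqref{e:pascal} one finds
\begin{gather*}
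\beta_1 = 1, \qquad \beta_2 = z+2, \qquad \beta_3 = z^3+2z^2+4z+3,\\
\beta_4 = z^6+3z^5+5z^4+9z^3+12z^2+12z+5.
\end{gather*}
Now \eqref{e:factor} and \eqref{e:product} take the form
\[
A \equiv \prod_S \bigl(1+\gamma_{|S|}\, x_S\bigr), \qquad
K \equiv \prod_S \bigl(1+(z-1)\gamma_{|S|}\, x_S\bigr),
\]
and the first of these determines
\begin{gather*}
\gamma_1 = 1, \qquad \gamma_2 = z+1, \qquad \gamma_3 = z^3+2z^2+z-1,\\
\gamma_4 = z^6+3z^5+5z^4+5z^3+z^2-4z-1.
\end{gather*}
In particular, the exponents $c_m$ can be negative. Extracting the
coefficient of $x_1 \cdots x_n$ from $K$, we obtain
\[
k(B,G) =
\begin{cases}
2q(q-1) & \text{if } n = 2,\\
(q-1)(q^3+6q^2-q-3) & \text{if } n = 3,\\
(q-1)(q^6+3q^5+9q^4+19q^3-9q^2-18q+5) & \text{if } n = 4.
\end{cases}
\]
These agree with the values in \cite[\S 4]{GR1}, where the last two
were found with the help of a computer.
\end{exmps}

\end{document}
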